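# A SHORT PROOF AND A CORRECTION OF THE OPTIMALITY THEOREM FOR BAYESIAN WAVELET SHRINKAGE RULES

Claude

*Autonomous unpublished manuscript*

The main theorem of Pensky (2006) asserts that posterior mean wavelet estimators attain the rate $n^{-2r/(2r+1)}$ over Besov balls with $p\ge2$, under either of two alternative hypotheses. We give a short proof based on two elementary inequalities for a scalar posterior mean. It uses no asymptotic expansions and only two moments of the noise.

Under the second alternative we prove the theorem in full. Under the first, heavy-tailed, alternative the printed statement is false, as a counterexample shows. There we prove that the rate holds over the whole ball if and only if it holds at $f=0$, and we verify this for normal errors and under further explicit conditions.

**1. Introduction.** Consider the regression model

$$Y_i=f(i/n)+Z_i,\qquad i=1,\dots,n,\quad n=2^J, \tag{1.1}$$

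with i.i.d. centered errors. A common way to estimate $f$ is to give each wavelet coefficient a prior with an atom at zero, choose a working density for the noise, and take posterior means. The working density need not be the true one.

Abramovich, Amato and Angelini [1] studied such estimators for normal errors and normal priors. Johnstone and Silverman [9] treated normal errors and heavy-tailed priors with empirically chosen weights. Pensky [11] allowed both the true and the working errors to be non-Gaussian. Her Theorem 1, which is our subject, claims the Gaussian minimax rate $n^{-2r/(2r+1)}$ of [7] on $B^r_{p,q}$, $p\ge2$. Related results for Bayes factor rules appear in [3, 12], and thresholding under non-Gaussian noise is analyzed in [2]. We know of no other proof of Pensky's theorem and of no earlier correction. Below, the prefix P marks a statement or formula of [11].

The original proof expands the numerator and denominator of the posterior mean in Taylor series and then estimates several separate parts of the risk. One of its expansions, P(3.7), is claimed uniformly in the observation and does not hold uniformly. The gap cannot be filled: for a double-exponential working density, a Student prior and Student noise, the risk can be bounded below by a multiple of $(\ln n)^{-3}$. Hence Theorem P1 cannot be proved as printed. We prove its conclusion in every case in which that conclusion is true.

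Our proof replaces the expansions by one inequality for coarse levels and one for fine levels. The division into these two ranges, the comparison of tails through (A3) and (A4) below, and the symmetry argument of Lemma P1 are taken from [11]. The coarse-level inequality is a relative of the bounded shrinkage property in [9]. The fine-level inequality plays the role of the familiar bound on the risk of soft thresholding by its risk at zero plus the squared signal [6]. The mechanism of the counterexample, that a posterior follows the lighter-tailed of two conflicting sources, goes back to Dawid [4] and O'Hagan [10].

Section 2 describes the estimator, Section 3 states the assumptions and results, and Section 4 compares them with [11]. All proofs are in Section 5.

**2. The Bayesian model.** Fix $r>1/2$, $p\ge2$, $q\ge1$ and a ball $B^r_{p,q}(A)$ of functions on $[0,1]$. The letters $C,c$ denote positive constants independent of $n$, $j$, $k$ and of $f$ in the ball. Throughout, $n$ is large.

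As in [11], we use the orthonormal boundary coiflets of [8, 9], with more than $r$ vanishing moments and a fixed coarsest level $L$. The discrete wavelet transform of the data gives

$$Y_{jk}=w_{jk}+\varepsilon_{jk},\qquad L\le j<J,$$

with at most $2^j$ coefficients at level $j$, together with at most $2^L$ scaling coefficients. Here $w_{jk}$ is the transform of the samples of $f$ and $\varepsilon_{jk}$ is that of the errors. Unless more is stated, we assume only that every transformed error has second moment at most $\sigma^2$.

We need two standard properties of the basis. First, the wavelet coefficients $\tilde\theta_{jk}$ of $f\in B^r_{p,q}(A)$ satisfy

$$\sum_k\tilde\theta_{jk}^2\le C2^{-2jr}. \tag{2.1}$$

Second, let $f_n$ be the function whose scaling and wavelet coefficients are $n^{-1/2}$ times the transform of the noiseless samples. The map from the samples to $f_n$ is local and reproduces constants:

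$$f_n=\sum_i f(i/n)\chi_{ni},\qquad \sum_i\chi_{ni}=1,\qquad |\chi_{ni}(t)|\le C\,I(|t-i/n|\le C/n). \tag{2.2}$$

Away from the endpoints, $\chi_{ni}(t)=\varphi(nt-i)$ with $\varphi$ the scaling function. At the endpoints, the preconditioning in [8, 9] is constructed to reproduce polynomials.

A priori, $w_{jk}$ vanishes with odds $\beta_{jn}\ge0$ and otherwise has density $g_j(u)=\tau_j\xi(\tau_ju)$, where

$$\tau_j=C_12^{(r+1/2)j}/\sqrt n .$$

With working error density $\eta_j$, the posterior mean given $Y_{jk}=x$ is

$$T_j(x)=\frac{1}{D_j(x)}\int u\,\eta_j(x-u)g_j(u)\,du,\qquad D_j=m_j+\beta_{jn}\eta_j,\qquad m_j=\eta_j*g_j. \tag{2.3}$$

Write $M_j$ for the same rule with $\beta_{jn}=0$, so that $|T_j|\le|M_j|$. In the notation of [11], $\tau_j=\nu_j/\sqrt n$ and $M_j(\sqrt n\,d)=\sqrt n\,I_1(d)/I_0(d)$.

The estimator $\hat f$ has wavelet coefficients $n^{-1/2}T_j(Y_{jk})$ for $j<J$ and zero for $j\ge J$. Its scaling coefficients are the empirical ones. Put

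$$R_n=\sup_{f\in B^r_{p,q}(A)}E\|\hat f-f\|^2_{L^2[0,1]},\qquad j_0=\frac{\log_2n}{2r+1}.$$

We call the levels $j\le j_0$ *coarse* and the others *fine*. The coarse levels are those with $\tau_j\le C_1$.

**3. Asymptotic optimality.**

3.1. *Assumptions.* The density $\xi$ is positive, bounded, even and nonincreasing on $[0,\infty)$, with a finite first moment. The densities $\eta_j$ are even. All of this is assumed or used in [11]. We keep the following hypotheses of Theorem P1, with constants independent of $j$; condition (B) is P(3.16).

**(A3)** $\eta_j\le C\xi$.

**(A4)** For some $\delta\ge0$, the function $x^{2+\delta}\eta_j(x)$ is nonincreasing on $(C_\delta,\infty)$.

**(B)** $\beta_{jn}\le C\tau_j^{-\alpha}$ for $j\le j_0$, where $\alpha<(2+\delta)/(2r+1)-1$.

Theorem P1 adds one of two alternatives. The first bounds three derivatives of $\xi$ and $\eta_j$ relative to the densities themselves. Of this we need only the consequence

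**(H)** $\eta_j(x+u)\le e^{\Lambda|u|}\eta_j(x)$ for all $x,u$ and a fixed $\Lambda$.

The second alternative is that P(3.8)–P(3.10) hold for every value of the observation. Formula P(3.10) says that $|M_j(x)|\le C\tau_j^{-2}|x|$ for large $\tau_j$. We need only the weaker condition

**(S)** For some $\kappa>1/(2r+1)$ and some $\tau_*$, we have $|M_j(x)|\le C\tau_j^{-\kappa}(1+|x|)$ for all $x$ whenever $\tau_j\ge\tau_*$.

The expansion P(3.7) says that $|M_j(x)|\le C\tau_j^{-2}$ for large $\tau_j$. Thus (S) also covers every heavy-tailed model for which that expansion is valid.

3.2. *Models with optimal convergence rates.* The fine-level part of the risk at $f=0$ is

$$N_n=\frac1n\sum_{j_0<j<J}\sum_kE\,T_j(\varepsilon_{jk})^2 .$$

THEOREM 1. *Assume* (A3), (A4) *and* (B).

(i) *Under* (S), $R_n\le Cn^{-2r/(2r+1)}$.

(ii) *Under* (H), $N_n\le R_n\le C(n^{-2r/(2r+1)}+N_n)$. *In particular, $R_n=O(n^{-2r/(2r+1)})$ if and only if the risk at $f=0$ is of that order.*

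The two corollaries give explicit conditions under which the term $N_n$ can be dropped.

COROLLARY 1. *Assume* (A3), (A4), (B) *and* (H). *Then $R_n\le Cn^{-2r/(2r+1)}$ in each of the following cases.*

(a) *$E\,\eta_j(\varepsilon_{jk})^{-2}\le C$ at the fine levels. This always holds for normal errors.*

(b) *The $\varepsilon_{jk}$ have bounded fourth moments and are normal for $j\le J_0$, where $2^{J_0}\ge n^{1/(2r)}$, and for some fixed $a>0$*

$$\beta_{jn}^{-1}\le C\,\eta_j\big(an^{r/(2r+1)}\big)\,2^{rj/(2r+1)},\qquad j>J_0. \tag{3.1}$$

The errors in (b) include the whole error model P(2.5), P(3.15). Condition (3.1) is P(3.23), which [11] imposes on other models but not in Theorem P1. Adding it therefore repairs that theorem.

COROLLARY 2. *Assume* (A3), (A4) *and* (B). *Let $\eta_j\equiv\eta$ be unimodal, let $\xi(ax)\le C\eta(x)$ for some $a>0$, and let $x^2\xi(x)$ be eventually nonincreasing. Then* (S) *holds, and so $R_n\le Cn^{-2r/(2r+1)}$.*

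3.3. *A suboptimal model.* In general, $N_n$ cannot be dropped.

THEOREM 2. *Let $\eta_j(x)=e^{-|x|}/2$, let $\xi$ be the Student $t_5$ density, and let $\beta_{jn}\equiv1$. Suppose that the $Z_i$ in* (1.1) *have the $t_5$ distribution or, in the error model* P(2.5), *that the $\varepsilon_{J-1,k}$ do. Then all hypotheses of Theorem* P1 *hold, but*

$$R_n\ge N_n\ge c(\ln n)^{-3}.$$

**4. Discussion.** Table 1 shows when the rate $n^{-2r/(2r+1)}$ is attained, assuming (A3), (A4) and (B).

TABLE 1. *Attainment of the rate*

| $\eta$ | $\xi$ | Errors with bounded variance | Normal errors, or Corollary 1(b) |
|---|---|---|---|
| normal | normal | always | always |
| double-exponential | double-exponential | always | always |
| Student | Student, same degrees of freedom | always | always |
| Student | Student, fewer degrees of freedom | if and only if attained at $f=0$ | always |
| double-exponential | Student | can fail | always |

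The last row contradicts Corollary P1 and the corresponding entry of Table P1. With a Student prior and a double-exponential working density, the rule retains observations that exceed a multiple of $\ln\tau_j$. At the finest level, noise with polynomial tails does this too often.

Theorem 1 needs no smoothness of $\xi$, no higher derivatives of $\eta_j$, no fourth moments and no normality at coarse levels. It does not use P(3.8) or P(3.9). The coarse levels are handled by the same inequality under both alternatives, and the sampling error by an elementary estimate in place of the coiflet approximation theorem of [8]. We make no claim about the other theorems of [11], in particular those for $p<2$.

**5. Proofs.** Theorem 1 rests on three lemmas. In the first two we omit the indices $j,n$ in (2.3) and treat $\tau$ and $\beta$ as free parameters. By (A3), there is an $x_0$ such that every $\eta_j$ gives mass at least $1/2$ to $[-x_0,x_0]$.

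LEMMA 1. *Assume* (A3) *and* (A4), *and fix $\tau_*$. For $0<\tau\le\tau_*$, $\beta\ge0$ and all $x$,*

$$|T(x)-x|\le C(1+\tau|x|)\big\{1+\ln_+(1/\tau)+(\beta/\tau)^{1/(2+\delta)}\big\}.$$

PROOF. Put $K=1+C_\delta+\tau_*x_0$ and $b=K+\tau|x|$. Restricting $m(x)=\int\eta(z)g(x-z)\,dz$ to $|z|\le x_0$ gives $m(x)\ge\tau\xi(b)/2$. By (A4) and (A3), therefore,

$$\eta(z)\le\eta(b)\Big(\frac b{|z|}\Big)^{2+\delta}\le\frac{Cm(x)}{\tau}\Big(\frac b{|z|}\Big)^{2+\delta},\qquad|z|\ge b. \tag{5.1}$$

From (2.3),

$$x-T(x)=\frac{\beta\eta(x)}{D(x)}\,x+\frac1{D(x)}\int z\,\eta(z)g(x-z)\,dz. \tag{5.2}$$

If $|x|\le b$, the first term is at most $b$ in absolute value. Otherwise, since $t/(1+t)\le t^{1/(2+\delta)}$, (5.1) bounds it by

$$|x|\,\big(\beta\eta(x)/m(x)\big)^{1/(2+\delta)}\le Cb\,(\beta/\tau)^{1/(2+\delta)}.$$

In the second term, the range $|z|\le b$ contributes at most $b$. By (5.1) and the substitution $y=\tau z$, the remaining range contributes at most

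$$Cb^2\int_{|y|>\tau}\xi(\tau x-y)\,\frac{dy}{|y|}.$$

The function $h(v)=(K+|v|)\xi(v)$ is integrable. It is also bounded, because monotonicity gives $|v|\xi(v)\le1/2$. Since $b\le K+|\tau x-y|+|y|$,

$$b\int_{|y|>\tau}\xi(\tau x-y)\frac{dy}{|y|}\le\int_{|y|>\tau}h(\tau x-y)\frac{dy}{|y|}+1\le2\|h\|_\infty\ln_+(1/\tau)+\|h\|_1+1,$$

where the last step splits the integral at $|y|=1$. Adding the bounds proves the lemma. □

LEMMA 2. *Assume* (A4) *and* (H). *For $\tau\ge C_1$, $\beta\ge0$ and all $x,u$,*

$$|T(x+u)|\le C\big\{|T(x)|+\tau^{-1}+|u|(1+|x|)\big\}.$$

PROOF. Apply (H) on $[0,C_\delta+1]$ and (A4) beyond it. Also, (H) gives $m(x)\ge\eta(x)\int e^{-\Lambda|v|/C_1}\xi(v)\,dv$. Thus

$$\eta(y)\le C\eta(x)\quad\text{for }|y|\ge|x|,\qquad D(x)\ge c(1+\beta)\eta(x). \tag{5.3}$$

Let $Q(x)=D(x)^{-1}\int|v|\,\eta(x-v)g(v)\,dv$, and let $x\ge0$. By (5.3),

$$Q(x)-T(x)=\frac2{D(x)}\int_0^\infty v\,\eta(x+v)g(v)\,dv\le\frac C\tau .$$

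Moreover $T(x)\le x$, because the integral in (5.2) equals $\int_0^\infty z\eta(z)[g(x-z)-g(x+z)]\,dz\ge0$. Since $T$ is odd and $Q$ is even, for all $x$ we have

$$|T(x)|\le Q(x)\le\min\{|x|,|T(x)|\}+C/\tau. \tag{5.4}$$

By (H), a shift of $x$ by $u$ changes the numerator and the denominator of $Q$ each by a factor of at most $e^{\Lambda|u|}$. For $|u|\le1$, therefore,

$$|T(x+u)|\le e^{2\Lambda}Q(x)\le C(|T(x)|+1/\tau).$$

For $|u|>1$, (5.4) gives $|T(x+u)|\le|u|(1+|x|)+C/\tau$. □

LEMMA 3. *For $f\in B^r_{p,q}(A)$, $\|f_n-f\|^2\le C/n$.*

PROOF. Fix $1/2<s<\min(r,1)$, and for an interval $I$ write

$$[f]_I^2=\iint_{I\times I}\frac{|f(t)-f(t')|^2}{|t-t'|^{1+2s}}\,dt\,dt'.$$

We use two standard embeddings. The inclusion $B^r_{p,q}\subset H^s$ gives $[f]_{[0,1]}\le C$ [13]. The inclusion $H^s\subset C^{s-1/2}$ ([5], Theorem 8.2), after subtracting the mean and rescaling, gives $(\operatorname{osc}_If)^2\le C|I|^{2s-1}[f]_I^2$.

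By (2.2), on the $l$th cell of the sampling grid $|f_n-f|\le C\operatorname{osc}_{I_l}f$, where $I_l$ is the $C/n$-neighborhood of that cell in $[0,1]$. These intervals have bounded overlap, so $\|f_n-f\|^2\le Cn^{-2s}\sum_l[f]^2_{I_l}\le Cn^{-2s}$. □

PROOF OF THEOREM 1. Put $\rho=1/(2r+1)$. The $\tau_j$ increase geometrically, and

$$2^j=2^{j_0}(\tau_j/C_1)^{2\rho},\qquad n2^{-2jr}=C_1^2\,2^j\tau_j^{-2},\qquad 2^{j_0}/n=n^{-2r/(2r+1)}.$$

Orthonormality and Lemma 3 give

$$nE\|\hat f-f\|^2\le C+2\sum_{j,k}E\big(T_j(Y_{jk})-w_{jk}\big)^2, \tag{5.5}$$

where $C$ accounts for the sampling error and the scaling coefficients. Lemma 3 and (2.1) give

$$\sum_{l\ge j}\sum_kw_{lk}^2\le C(n2^{-2jr}+1)\le C2^j\tau_j^{-2},\qquad j\le j_0+1. \tag{5.6}$$

*Coarse levels.* By (B), we can choose $\gamma$ with $\max\{0,(1+\alpha)/(2+\delta)\}<\gamma<\rho$. Lemma 1 then yields $|T_j(x)-x|\le C\tau_j^{-\gamma}(1+\tau_j|x|)$. Using (5.6) and $\tau_j\le C_1$,

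$$\sum_kE\big(T_j(Y_{jk})-w_{jk}\big)^2\le C\tau_j^{-2\gamma}\sum_k(1+\tau_j^2w_{jk}^2)\le C2^j\tau_j^{-2\gamma}\le C2^{j_0}\tau_j^{2(\rho-\gamma)}.$$

Since $\gamma<\rho$, the sum over $j\le j_0$ is at most $C2^{j_0}$.

*Fine levels.* Under (S), we have $|T_j(x)|\le|M_j(x)|\le C\tau_j^{-\kappa}(1+|x|)$ at every fine level; for $C_1<\tau_j<\tau_*$ this follows from Lemma 1 with $\beta=0$. Hence

$$E\big(T_j(Y_{jk})-w_{jk}\big)^2\le C(w_{jk}^2+\tau_j^{-2\kappa}).$$

Under (H), Lemma 2 with $x=\varepsilon_{jk}$ and $u=w_{jk}$ gives the same bound with $\kappa=1$ and the additional term $CE\,T_j(\varepsilon_{jk})^2$. These additional terms sum to $CnN_n$. The $w_{jk}^2$ sum to at most $C2^{j_0}$ by (5.6). Since $\kappa>\rho$,

$$\sum_{j>j_0}2^j\tau_j^{-2\kappa}\le C2^{j_0}\sum_{j>j_0}\tau_j^{-2(\kappa-\rho)}\le C2^{j_0}. \tag{5.7}$$

Substitution in (5.5) proves both upper bounds. Finally, $N_n$ is at most the risk at $f=0$, which is at most $R_n$. □

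PROOF OF COROLLARY 1. The numerator in (2.3) is at most $C/\tau_j$ in absolute value, since the $\eta_j$ are uniformly bounded. By (5.3), at the fine levels

$$|T_j(x)|\le\frac{C}{\tau_j(1+\beta_{jn})\eta_j(x)}. \tag{5.8}$$

In case (a), this gives $ET_j(\varepsilon_{jk})^2\le C\tau_j^{-2}$, and (5.7) gives $N_n\le C2^{j_0}/n$. The choice of $x_0$ and (5.3) imply $\eta_j(0)\ge c$, so $\eta_j(x)\ge ce^{-\Lambda|x|}$. Normal errors therefore satisfy the condition in (a).

In case (b), the levels $j\le J_0$ are covered by the preceding argument. Let $j>J_0$ and $t_n=an^{r\rho}$. For $|x|\le t_n$, (5.8), (5.3) and (3.1) give $|T_j(x)|\le C\tau_j^{-1}2^{r\rho j}$. For $|x|>t_n$, (5.4) gives $|T_j(x)|\le Cx^2/t_n$. These levels thus contribute to $N_n$ at most

$$\frac Cn\sum_{J_0<j<J}2^j\big(\tau_j^{-2}2^{2r\rho j}+t_n^{-2}\big)\le C2^{-2r(1-\rho)J_0}+Ct_n^{-2}\le Cn^{-2r/(2r+1)}.$$

Now apply Theorem 1(ii). □

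PROOF OF COROLLARY 2. We exchange signal and noise. By definition, $M(x)=E(U\mid U+V=x)$ for independent $U\sim g$ and $V\sim\eta$. Multiply both variables by $\tau/a$, and regard $\tau V/a$ as the signal and $\tau U/a$ as the noise. This is the model (2.3) with

$$\xi'=\eta,\qquad\eta'(x)=a\xi(ax),\qquad\tau'=a/\tau,\qquad\beta'=0,$$

observed at $x'=\tau x/a$; the primes are labels. The new pair satisfies the assumptions of Lemma 1 with $\delta=0$, and $x'-T'(x')=\tau M(x)/a$. Hence, for $\tau\ge a$,

$$|M(x)|\le C\tau^{-1}\big(1+\ln(\tau/a)\big)(1+|x|).$$

So (S) holds with any $\kappa\in(\rho,1)$. □

PROOF OF THEOREM 2. Both densities and the noise have finite fourth moments. Away from zero, the first three derivatives of each density are bounded by a multiple of that density. Condition (A3) is clear. Condition (A4) holds with $\delta=2r$, and then (B) holds with $\alpha=0$. Thus the first alternative of Theorem P1 applies.

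Consider the level $j=J-1$, where $\tau$ is a constant multiple of $n^r$. Let $x\ge x_n=20r\ln n$ and put

$$W=\int_{x/2}^\infty\eta(x-u)g(u)\,du.$$

Integration over $[x-1,x]$ alone gives $W\ge cg(x)\ge cn^{-5r}x^{-6}$. The range $u<x/2$ and the atom together contribute at most $2\eta(x/2)=e^{-x/2}$ to $D(x)$. Since $n^{5r}\le e^{x/4}$, we have $e^{-x/2}/W\le Cx^6e^{-x/4}$. Hence $D(x)\le2W$ for large $n$, uniformly in $x\ge x_n$.

For $u\ge0$, $\eta(x+u)=e^{-2\min(x,u)}\eta(x-u)$. The numerator of $T(x)$ therefore satisfies

$$\int_0^\infty u\,[\eta(x-u)-\eta(x+u)]\,g(u)\,du\ge\frac x2(1-e^{-2})W\ge\frac{xW}4 .$$

Thus $T(x)\ge x/8$ for all $x\ge x_n$, which already contradicts P(3.7).

In model (1.1), all but a bounded number of the $\varepsilon_{J-1,k}$ are one fixed nonzero linear combination of finitely many consecutive $Z_i$. Fix one nonzero summand. The sum of the others is symmetric and independent of it, so it is nonnegative with probability at least $1/2$. Hence $P(\varepsilon_{J-1,k}\ge x_n)\ge cx_n^{-5}$. In model P(2.5) this bound is immediate. At least $n/4$ indices $k$ qualify, so

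$$N_n\ge\tfrac14\,(x_n/8)^2\,cx_n^{-5}\ge c(\ln n)^{-3}.\qquad\square$$
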